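\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,array,longtable}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}[1]{\textup{\textbf{#1}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}

\title{Automorphism Groups of Smooth Cubic Threefolds and Fourfolds through Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu, Wang and Zheng proved that smooth cubic fourfolds and threefolds fall into $156$ and $40$ families according to their linear automorphism groups. We give a simpler proof by sorting cubics according to their reflections. Starting from the published list of symplectic groups, the argument is carried out by hand, with no lattice enumeration or computer search.
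\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\noindent\emph{Notation.}
\begin{enumerate}
\item $V$ is the space of complex linear forms in six variables. For $F\in\Sym^3V$, its stabilizer in $\GL(V)$ is $\Aut(F)$. A form is \emph{smooth} if its partial derivatives have no common projective zero.
\item $\omega=e^{2\pi i/3}$ and $Z=\gen{\omega I}$. The diagonal matrix with entries $e^{2\pi ia_j/n}$ is written $\frac1n(a_1,a_2,\dots)$, and the $a_j$ are its \emph{weights}. Conjugacy in $\GL(V)$ is written $\sim$.
\item For a finite group $H$ with $Z\le H\le\GL(V)$, put $K=H\cap\SL(V)$, $G=H/Z$, $G_s=K/Z$, $m=[H:K]$ and
\[
d(H)=\dim(\Sym^3V)^H-\dim C_{\GL(V)}(H).
\]
Elements of $K$ are \emph{symplectic}. We put $H_j=\{h\in H:\det(h)^j=1\}$.
\item A \emph{reflection} has eigenvalues $-1,1,\dots,1$. A \emph{Fermat element} has eigenvalues $\omega,1,\dots,1$. The letter $\delta$ denotes a Fermat element, acting on the last variable when coordinates are given.
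\item $G(3,1,n)=\mu_3^n\rtimes S_n$, and $G(3,3,n)$ is its subgroup generated by reflections. Other groups are named as in \cite{LZ}; in particular $|D_{2n}|=2n$.
\item Bold numbers name conjugacy classes of groups $H$, following \cite[Table~1]{FWZ}. Whenever generators of such a group are given, $Z$ is to be added.
\end{enumerate}

\section{Introduction}

The automorphism group of the smooth cubic fourfold $F=0$ is the finite group $\Aut(F)/Z$ \cite{MM}. It acts on $H^{3,1}$ through the determinant. Laza--Zheng \cite{LZ} found the possible symplectic subgroups, and Koike \cite{Ko,Ko2} found their linear actions. The abstract groups that can act were determined by Wei--Yu \cite{WY} for threefolds and by Yang--Yu--Zhu \cite{YYZ} for fourfolds.

Call a finite linear group $H$ \emph{saturated} if a general $H$-invariant cubic $F$ is smooth and has $\Aut(F)=H$. These cubics then form a \emph{saturated family}, of dimension $d(H)$. Two families are \emph{equivalent} if their groups are conjugate. The following results are due to Fu--Wang--Zheng \cite{FWZ}.

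\begin{thm}\label{four}
Up to equivalence, smooth cubic fourfolds form $156$ saturated families. Their groups are \N{1}--\N{156}, described in \S\S\ref{pre}--\ref{none}, with the invariants in Table~\ref{tab}.
\end{thm}

\begin{thm}\label{three}
Up to equivalence, smooth cubic threefolds form $40$ saturated families. They are listed in \S\ref{sthree}.
\end{thm}

The proof in \cite{FWZ}, the only one we know of, starts from the symplectic subgroup. When this is large, it uses the computer enumeration of lattice isometries in \cite{FZ} and matches the output with equations. When it is small, it uses bounds from \cite{YYZ,FWZ0}, liftability criteria, the classification of abelian actions \cite{PZ}, and computer enumerations of subgroups, extensions and characters. Further programs test smoothness and reduce $177$ smooth candidates to $156$. The later paper \cite{Fu} takes this classification as input.

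We start instead from the normal subgroup $R\le\Aut(F)$ generated by reflections, that is, by the involutions attached to Eckardt points. If $R\neq1$, it puts $F$ in a normal form and leaves a problem in fewer variables. This gives $42$ groups with $R$ non-abelian (\S\ref{nonab}) and $53$ with $R$ abelian (\S\ref{ab}). If $R=1$, very few eigenvalue patterns are possible and $m$ divides $6$. This gives the other $61$ groups (\S\ref{none}). No superfluous candidate appears, and \S\ref{sfour} proves saturation by descending along maximal subgroups.

Besides classical results, we use the symplectic classification (Theorem~\ref{symp}) and two examples from \cite{YYZ}. These were obtained with computer help, and both are also inputs to \cite{FWZ}. We use no result of \cite{FWZ,FWZ0,FZ}.

Several ideas are borrowed. Roulleau \cite{Ro} determined the group $R$ for cubic threefolds from the Shephard--Todd list, and Dolgachev--Duncan \cite{DD} organize the automorphisms of cubic surfaces around reflections. Lemma~\ref{grad} is a standard smoothness condition; compare \cite{IF,GL}. Symmetries forced by a single diagonal element appear in \cite[\S4.1]{FWZ}, and descent to a subgroup of prime index in \cite[\S4.1]{FWZ0}. The passage to threefolds follows \cite[\S7]{FWZ}.

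\section{Preliminaries}\label{pre}

\subsection{Saturation}

\begin{lem}\label{sat}
Let $H\ge Z$ be a finite group fixing a smooth cubic.
\begin{enumerate}
\item $H$ is saturated if and only if $H=\Aut(F)$ for some smooth $F$.
\item $H$ lies in a saturated group $H^*$ with $d(H^*)=d(H)$, namely the group of a general $H$-invariant cubic.
\item If $H$ is a maximal subgroup of a saturated group $H'$ and $d(H)>d(H')$, then $H$ is saturated.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be smooth and $H$-invariant, and put $H'=\Aut(F)$. The tangent space to the orbit of $F$ is the $H'$-module $\mathfrak{gl}(V)$. An invariant complement $N\subset\Sym^3V$ therefore has $\dim N^H=d(H)$. Smooth cubics are stable, so Luna's slice theorem \cite{Lu} applies. It says that $\Aut(F+n)$ is the stabilizer of $n$ in $H'$ for $n$ near $0$ in $N$, and that the orbits of these forms cover a Zariski neighbourhood of $F$.

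Thus $|\Aut(F)|$ is upper semicontinuous, which gives (1). If $|\Aut(F)|$ is minimal among smooth $H$-invariant forms, then $N^H=N^{H'}$, which gives (2). For (3), take $n$ near $0$ in $N^H\setminus N^{H'}$.
\end{proof}

\subsection{Additive splittings}

By Harrison \cite{Ha}, a smooth cubic is uniquely a sum of indecomposable forms in independent sets of variables. A smooth binary cubic is a sum of two cubes. If $F_0$ has no one-variable summand, uniqueness gives
\begin{equation}\label{fermat}
\Aut(x_1^3+\dots+x_r^3+F_0)=G(3,1,r)\times\Aut(F_0),
\end{equation}
and this group has exactly $r$ Fermat elements. We say that $F$ \emph{splits} if it is a sum of two forms in independent sets of at least two variables each.

\subsection{Eigenvalues}

Differentiation shows that, for a linear form $l\ne0$ and a cubic $g$ not involving $x$,
\begin{equation}\label{eck}
x^2l+g\text{ is smooth}\iff g\text{ and }g|_{l=0}\text{ are smooth}.
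\end{equation}

\begin{lem}\label{grad}
Let a finite group fix a smooth cubic $F$ in any number of variables. Let $n(\chi)$ be the multiplicity of a linear character $\chi$ among the variables. Then $n(\chi)\le n(\chi^{-2})$. If $\chi^3=1$, the part of $F$ involving only the $\chi$-variables is smooth.
\end{lem}

\begin{proof}
Set all other isotypic components to zero. Only the derivatives with respect to the $\chi^{-2}$-variables survive, and they have no common zero in $\mathbb P^{n(\chi)-1}$.
\end{proof}

In particular, the eigenvalues of an element $h$ of odd order are permuted, with multiplicities, by $\eta\mapsto\eta^{-2}$. Hence $\det(h)^3=1$, and $m$ is $2^a$ or $3\cdot2^a$. The orbit of $\eta$ has length $1$ if $\eta^3=1$, length $3$ if $\eta$ has order $9$, and length at least $4$ otherwise. For order $27$ the length is $9$.

From here to the end of \S\ref{none}, $F\in\Sym^3V$ is smooth and $H=\Aut(F)$.

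\begin{lem}\label{forced}
\begin{enumerate}
\item Suppose $F=u^2p+uvz+v^2p'+f$, where $f$ and the linear forms $p,z,p'$ do not involve $u,v$. If $p,z,p'$ are dependent, then $H$ contains two commuting reflections acting only on $\gen{u,v}$.
\item If $\frac13(1,2,0,0,0,0)\in H$, then it lies in a reflection subgroup $S_3\le H$ acting only on the first two variables.
\item $F$ splits if and only if $H$ contains a conjugate of $\frac13(1,1,0,0,0,0)$ or $\frac13(1,1,1,0,0,0)$. In that case $R$ is non-abelian.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $F=q_1(u,v)l_1+q_2(u,v)l_2+f$. By smoothness $q_1,q_2$ have no common zero, so their pencil is spanned by two squares. In (2), $F=u^3+v^3+uvl+f$ after rescaling. The equivalence in (3) is clear. A smooth binary or ternary cubic admits $G(3,3,2)\cong S_3$, by the Hesse form in the ternary case.
\end{proof}

Put
\[
\sigma=\tfrac13(0,0,1,1,2,2),\qquad \gamma=\tfrac13(0,0,0,1,1,2),\qquad \nu=\tfrac19(1,4,7,1,4,7).
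\]

\begin{lem}\label{threeel}
Suppose that $R$ is abelian.
\begin{enumerate}
\item Up to $Z$, inversion and conjugacy, a non-scalar $3$-element of $H$ is $\sigma$, $\delta$, $\gamma$ or $\nu$. Only $\sigma$ is symplectic.
\item Let $\sigma\in H$ commute with a non-symplectic $3$-element $t$. If $\gen{Z,\sigma,t}$ has no Fermat element, then $t$ is non-scalar on each eigenplane of $\sigma$, and this group is conjugate to $\gen{Z,\sigma,\frac13(0,1,1,2,1,2)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For order $3$, Lemma~\ref{forced} excludes the multiplicities $(4,1,1)$, $(4,2,0)$ and $(3,3,0)$. An element of order $9$ has one or two orbits of length $3$. Its cube is scalar or has multiplicities $(3,3,0)$, which leaves $\nu^{\pm1}$.

(2) Each eigenplane carries a smooth binary cubic, so $t^3=1$. Using $\gen{Z,\sigma}$, we may multiply $t$ by arbitrary cube roots of unity on two planes. Suppose that $t$ is scalar on a plane, and make it trivial there. If it is scalar on a second plane, make it trivial there too; then it is $\delta^{\pm1}$ by (1). Otherwise, each of the other two planes has a weight $0$ for two of the three remaining choices of $t$. Some choice then has exactly four weights $0$, contrary to (1).

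If $t$ is scalar on no plane, arrange the weights $\{1,2\}$ on the last two. Since $\det t\neq1$, the first has weights $\{0,1\}$ up to inversion.
\end{proof}

\subsection{Symplectic groups}

There are $48$ conjugacy classes of groups $\Aut(F)\cap\SL(V)$ \cite{LZ,Ko,Ko2}. We need the following part of that list.

\begin{thm}[Laza--Zheng, Koike]\label{symp}
Exactly $28$ of these classes contain no conjugate of $\frac13(1,2,0,0,0,0)$. There are two with $G_s=M_{10}$ and one for each other group below. Each is the symplectic group of its general invariant cubic.
\[
\begin{array}{c|l}
\text{Sylow $2$-subgroup}&G_s\ \text{(number of the class of $K$)}\\\hline
1&1\ (\N{132}),\ C_3\ (\N{106}),\ F_{21}\ (\N{39})\\
C_2&C_2\ (\N{119}),\ S_3\ (\N{83}),\ D_{10}\ (\N{70}),\ A_{3,3}\ (\N{52})\\
C_4&C_4\ (\N{77}),\ \mathrm{Hol}(5)\ (\N{42}),\ C_3^2:C_4\ (\N{33})\\
C_2^2&C_2^2\ (\N{97}),\ D_{12}\ (\N{58}),\ A_4\ (\N{65}),\ A_5\ (\N{29}),\ L_2(11)\\
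Q_8&Q_8\ (\N{48}),\ M_9\ (\N{17})\\
D_8&D_8\ (\N{73}),\ S_4\ (\N{45}),\ A_{4,3}\ (\N{25}),\ S_5\ (\N{15}),\\
&L_2(7)\ (\N{12}),\ A_6\ (\N{10}),\ A_7\ (\N{2})\\
\mathrm{QD}_{16}&\mathrm{QD}_{16}\ (\N{43}),\ T_{48}\ (\N{20}),\ M_{10}\ (\N{5},\N{6})
\end{array}
\]
\end{thm}

By Lemma~\ref{forced}(2), this applies whenever $R$ is abelian. We use the following features of Koike's representations.
\begin{itemize}
\item Elements of orders $2$, $4$, $5$, $7$ are conjugate to
\[
\tfrac12(1,1,0,0,0,0),\quad\tfrac14(1,3,2,2,0,0),\quad\tfrac15(1,2,3,4,0,0),\quad\tfrac17(1,2,3,4,5,6).
\]
\item For $A_{3,3}$, the group $K$ is $G(3,3,3)$ acting on the first factor of $\CC^3\otimes\CC^2$. For $C_3^2:C_4$ and $M_9$, it contains this group as a characteristic subgroup.
\item For $M_9$, $L_2(7)$, $A_6$ and $A_7$, the module $V$ is irreducible.
\item If $G_s\ne A_{3,3}$ has no element of order $4$, then $K=Z\times G_s$. Here $C_3=\gen\sigma$; the group $C_2^2$ acts by even sign changes of three variables; and $S_3$ acts by two permutation representations. For $D_{10}$ and $D_{12}$, $V$ is the sum of two trivial and the two $2$-dimensional irreducible representations. For $A_4$, it is the sum of the four irreducible ones. The degrees of the constituents are $1,5$ for $A_5$ and $L_2(11)$, and $3,3$ for $F_{21}$.
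\end{itemize}

In the last item, call a character of $K$ \emph{cubic} if it has order $3$ and sends $\omega I$ to $\omega$. It is unique unless $G_s$ is $C_3$ or $A_4$. In those cases there are three, and the normalizer of $K$ permutes them transitively, since $V$ is unchanged by twisting with a character of $G_s$.

We often use the Frattini argument: every coset of $K$ in $H$ contains an element normalizing a given Sylow subgroup of $K$. If the coset has order a power of $p$, this element may be chosen to be a $p$-element.

\section{Cases with non-commuting reflections}\label{nonab}

\subsection{Split cubics}

\begin{prop}\label{split}
Split cubics give $16$ saturated groups.
\end{prop}

\begin{proof}
Suppose that $F=f+f'$ with $f,f'$ ternary. A smooth ternary cubic has group $G(3,3,3)$ unless $j=1728$, when the order doubles, or $j=0$, when it is Fermat \cite[\S3.1]{Do}. By uniqueness of the decomposition, $H=\Aut(f)\times\Aut(f')$ if $j\neq j'$. If $j=j'\ne0$, then $H=\Aut(f)\wr C_2$. If $j=j'=0$, then $H=G(3,1,6)$. With $a\ne b$ outside $\{0,1728\}$, we obtain
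\[
\begin{array}{c|ccccccc}
j,j'&a,b&a,a&a,1728&a,0&1728,1728&1728,0&0,0\\\hline
H&\N{21}&\N{9}&\N{22}&\N{23}&\N{4}&\N{24}&\N{1}
\end{array}
\]

Otherwise $F=x_1^3+x_2^3+S$ with $S$ indecomposable, and $H=G(3,1,2)\times\Aut(S)$. Such cubic surfaces form nine irreducible strata, with the following projective groups; see \cite[\S9.5]{Do} or \cite[Theorem~1.1]{DD}, which also give equations.
\[
\begin{array}{c|ccccccccc}
\Aut(S)/\mu_3&1&C_2&C_2^2&S_3&C_4&S_3\times C_2&S_4&C_8&S_5\\\hline
H&\N{116}&\N{90}&\N{64}&\N{56}&\N{94}&\N{36}&\N{28}&\N{96}&\N{8}
\end{array}
\]
Apart from $C_4$ and $C_8$, these projective groups are generated by reflections. Saturation follows from Lemma~\ref{sat}(1).
\end{proof}

\subsection{A normal form}

Let $q_n$ and $c_n$ be the power sums of degrees $2$ and $3$ on the standard representation $\{u_1+\dots+u_n=0\}$ of $S_n$. Note that $c_2=0$.

\begin{prop}\label{normal}
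Suppose that $F$ does not split. Then $R=\prod S_{n_i}$ acts by standard representations on blocks of variables $u^{(i)}$ and fixes the remaining $s$ variables $z$. Moreover,
\begin{equation}\label{nf}
F=\sum_i\bigl(c_{n_i}(u^{(i)})+q_{n_i}(u^{(i)})\,l_i(z)\bigr)+g(z).
\end{equation}
The $l_i$ with $n_i$ even are independent, and $g$ is smooth on the common zero space of any subset of them, including the empty one. All $l_i$ are nonzero unless $R=S_7$.
\end{prop}

\begin{proof}
Consider an irreducible factor of $R$ of rank at least $2$. It has no linear invariant and at most one quadratic invariant. If its variables contributed no cubic term to $F$, then $F$ would have a singular point in their coordinate subspace. So $3$ is a degree of the factor.

By the Shephard--Todd tables \cite{ST}, an irreducible group generated by reflections of order $2$ and having the degree $3$ is $S_n$, $G(3,3,n)$ or $G(e,e,3)$, with $n,e\ge3$. The last two have no quadratic invariant, so their cubic invariant is a summand of $F$. It is ternary or Fermat, and $F$ splits. This proves \eqref{nf}, after rescaling the blocks.

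For even $n$, the cubic $c_n$ is singular at $(1,\dots,1,-1,\dots,-1)$, where $q_n\ne0$. Let $I$ be a set of even blocks. Suppose that $l_i(z)=0$ for $i\in I$ and $dg(z)+\sum_I\lambda_il_i=0$, with $(z,\lambda)\neq0$. For $i\in I$, take for $u^{(i)}$ a multiple of the above point with $q_{n_i}=\lambda_i$, and set the other blocks to zero. This is a singular point of $F$, and the assertion on even blocks follows. Finally, $l_i=0$ with $n_i=3$ or $5$ would split $F$.
\end{proof}

We call $(n_i)$ the \emph{type} of $F$. There are at most $s$ even blocks, so the types with $R\neq1$ are
\[
\begin{array}{c|l@{\qquad}c|l}
s=0&(7)&s=3&(4),\ (3,2),\ (2,2,2)\\
s=1&(6),\ (5,2),\ (4,3),\ (3,3,2)&s=4&(3),\ (2,2)\\
s=2&(5),\ (4,2),\ (3,3),\ (3,2,2)&s=5&(2).
\end{array}
\]
The normalizer of $S_n$ in its standard representation is $\CC^\times S_n$. So, for $s>0$, the group $\Gamma=H/R$ consists of the pairs formed by a size-preserving permutation $\pi$ of the blocks and an automorphism of $g$ sending each $l_i$ to a multiple of $l_{\pi(i)}$. The multiplier must lie in $\mu_3$ when $n_i\ge3$. Such a pair determines its coset of $R$, so it suffices to describe $\Gamma$.

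\subsection{Types with a block of size at least three}

\begin{prop}\label{big}
If $F$ does not split and $R$ is non-abelian, then $H$ is one of $26$ groups.
\end{prop}

\begin{proof}
The group $H=ZR$ gives twelve cases:
\[
\begin{array}{cccccc}
(7):\N{3}&(6):\N{11}&(5,2):\N{16}&(4,3):\N{27}&(3,3,2):\N{35}&(5):\N{31}\\
(4,2):\N{47}&(3,3):\N{55}&(3,2,2):\N{63}&(4):\N{68}&(3,2):\N{88}&(3):\N{115}.
\end{array}
\]
Assume $H\ne ZR$, so that $s>0$. For $s=1$ we have $\Aut(g)=\mu_3$. The only possibility is to adjoin, in type $(3,3,2)$, the exchange of the two large blocks (\N{19}).

\emph{The case $s=2$.} Here $g=z_1^3+z_2^3$, and there are zero or two even blocks. Let $\Gamma_0\le G(3,1,2)$ be the subgroup preserving each block. An involution of $g$ has eigenforms $p,w$, with $g=\alpha p^3+\beta pw^2$. If it lay in $\Gamma_0$, each $l_i$ would be an eigenform. Two even blocks would then use both $p$ and $w$, although $g|_{p=0}=0$. With no even block, $w\mapsto-w$ would be a reflection outside $R$.

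Hence $\Gamma_0$ is $Z$ or $\gen{Z,\delta}$. In the second case each $l_i$ is a multiple of $z_1$ or $z_2$. As $F$ does not split, all are multiples of one of them, say $z_1$, and there is no even block. So $\gen{R,\delta}$ occurs for the types $(5)$ (\N{32}) and $(3,3)$ (\N{57}).

If $\Gamma\neq\Gamma_0$, an involution $\tau\in\Gamma$ exchanges two blocks. For type $(3,3)$ and $\Gamma_0=Z$, it acts on $z$ trivially (\N{37}) or by a reflection (\N{34}). If $\delta\in\Gamma_0$, it preserves the line of $z_1$, so acts trivially on $z$ (\N{38}).

For type $(3,2,2)$, the involution $\tau$ would act on $z$ by a reflection, with $l_1\in\CC p$ and $l_2,l_3=p\pm w$. Put $X,Y=x\pm y$. Then
\[
x^2l_2+y^2l_3+g=wXY+\tfrac12p(X^2+Y^2+2\beta w^2)+\alpha p^3 .
\]
After rescaling $w$, the exchange of $X$ and $w$ is a reflection outside $R$, a contradiction.

\emph{The types $(4)$, $(3)$ and $(3,2)$.} Write $F=c_n+q_nl+S$ with $n\in\{3,4\}$. Then $H=Z\times S_n\times B$, where $B$ is the stabilizer of $l$ in $\Aut(S)$. The group $B$ moves at most $6-n\le3$ variables and contains at most one reflection.

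By Lemma~\ref{grad} and Lemma~\ref{forced}(1), every involution in $B$ is a reflection. An element of odd prime order has order $3$. By Lemma~\ref{forced}, up to inversion it is $\delta$ or, for $n=3$, it acts on the variables of $S$ by $t=\frac13(1,1,2,0)$. Thus $\det$ is injective on $B$. So $B$ is cyclic, with odd part of order at most $3$.

For type $(4)$ we get $B=\gen\delta$ (\N{69}). For type $(3)$ we get $\gen\delta$ (\N{117}) and $\gen t$ (\N{118}). For type $(3,2)$, a generator of the $2$-part has exactly one eigenvalue of maximal order. By Lemma~\ref{grad} we may take it to be
\[
h_2=\tfrac12(1,0,0,0),\qquad h_4=\tfrac14(1,2,0,0)\qquad\text{or}\qquad h_8=\tfrac18(1,6,4,0).
\]
The same lemma applies on each eigenspace of the $3$-part. This leaves $\gen{h_4}$ (\N{89}), $\gen{h_8}$ (\N{93}), $\gen{h_2,\delta}$ (\N{91}), $\gen{h_4,\delta}$ (\N{95}) and $\gen{h_2,t}$ (\N{92}).
\end{proof}

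\section{Cases with commuting reflections}\label{ab}

\subsection{Three reflections}

\begin{prop}\label{r3}
Type $(2,2,2)$ gives at most $6$ groups.
\end{prop}

\begin{proof}
Here $F=\sum x_i^2z_i+g(z_1,z_2,z_3)$. By Proposition~\ref{normal}, each $z_i^3$ occurs, and we scale its coefficient to $1$. Then $\Gamma\le G(3,1,3)$, and $H=R\rtimes\Gamma$ with $\Gamma$ acting in the same way on $x$ and $z$. A diagonal element with exactly two equal entries would split $F$. So the diagonal subgroup is $Z$ or $\gen{Z,\frac13(0,1,2)}$.

In the second case $g$ is in Hesse form, and $\Gamma=G(3,3,3)$ (\N{26}). In the first, $\Gamma/Z\le S_3$. One or two generating involutions can be rescaled to permutation matrices. A generator above a $3$-cycle is determined, up to rescaling, by the product of its entries. So $\Gamma$ is generated over $Z$ by $1$ (\N{98}), $(12)$ (\N{74}), $S_3$ (\N{46}), $(123)$ (\N{66}) or $\frac13(0,0,1)\cdot(123)$ (\N{105}).
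\end{proof}

\subsection{Two reflections}

\begin{prop}\label{r2}
Type $(2,2)$ gives at most $19$ groups.
\end{prop}

\begin{proof}
Write $F=x_1^2y_1+x_2^2y_2+g(y_1,y_2,z_1,z_2)$, with $\gen{z_1,z_2}$ stable under $H$ and $g|_{y=0}=z_1^3+z_2^3$. Then $\Gamma$ acts monomially on $y$ and through $G(3,1,2)$ on $z$. Let $\tau$ exchange $y_1,y_2$ and fix $z$.

Apply Lemma~\ref{grad} to the smooth cubics $g|_{y_i=0}$. It shows that the elements of odd order have the form $\frac13(a_1,a_2;b_1,b_2)$. They form a normal subgroup $A$, and $\Gamma=A\rtimes P$ with $P$ a $2$-group. Such an element lifts with weight $a_i$ on $x_i$. Modulo $Z$, take $a_1+a_2=0$. Lemma~\ref{threeel}(1) then forces $b_1b_2=0$, so we may assume $b_1=0$ throughout. Writing here $\sigma=\frac13(1,2;0,0)$ and $\delta=\frac13(0,0;0,1)$, we have $A\le\gen{Z,\sigma,\delta}$.

The group $P$ acts on $z$ through a group of order at most $2$, and we record this action by a sign. Choose coordinates $p,w$ on $z$ such that $p$ is fixed and $w$ is multiplied by the sign. Let $P_0\le P$ be the subgroup diagonal on $y$. The element $(1,1;-)$ would be a third reflection. Lemma~\ref{grad} for $g$ and $g|_{y_i=0}$ leaves only
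\[
(\pm1,\pm1;+),\qquad(\pm i,1;-),\qquad(1,\pm i;-),\qquad(\pm i,\mp i;-).
\]
Put $e_1=(-1,1;+)$ and $e=(-1,-1;+)$. Up to exchanging $y_1,y_2$, the groups contained in this set are
\begin{equation}\label{p0}
1,\quad\gen{e_1},\quad\gen e,\quad\gen{e,e_1},\quad\gen{(i,1;-)},\quad\gen{(i,-i;-)}.
\end{equation}

\emph{Suppose $A=Z$.} For the last group in \eqref{p0}, the terms of $g$ involving $y$ are $y_1^2w$, $y_2^2w$ and $y_1y_2p$. After rescaling, $\tau\in\Gamma$, and $P=\gen{P_0,\tau}$ (\N{44}). The first five, with $P=P_0$, give \N{120}, \N{124}, \N{79}, \N{81} and \N{129}.

In the remaining cases $P\neq P_0$, so $P_0$ is symmetric in $y_1,y_2$. An element of $P\setminus P_0$ can be written $\tau_{\epsilon\eta}\colon y_1\mapsto y_2\mapsto\epsilon y_1$, $w\mapsto\eta w$. Its square lies in $P_0$, so $\epsilon=\pm1$. Lemma~\ref{grad} for $g$ excludes $\tau_{-+}$. Therefore:
\begin{itemize}
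\item $P_0=1$ is extended by $\tau_{++}$ (\N{99}) or $\tau_{+-}$ (\N{78});
\item $P_0=\gen e$ is extended by $\tau_{++}$ (\N{75}), $\tau_{+-}$ (\N{49}) or $\tau_{--}$ (\N{82});
\item for $P_0=\gen{e,e_1}$ we can arrange $\epsilon=-1$, which leaves $\tau_{--}$ (\N{51}).
\end{itemize}

\emph{Suppose $A=\gen{Z,\delta}$.} Then $\delta$ is central, so $P$ fixes $z$. Also $g=z_2^3+g'(y_1,y_2,z_1)$, and Lemma~\ref{grad} for $g'$ excludes $e$. Thus $P$ is $1$ (\N{125}), $\gen{e_1}$ (\N{130}) or $\gen\tau$ (\N{103}).

\emph{Suppose $\sigma\in A$.} After rescaling, $g=y_1^3+y_2^3+y_1y_2l(z)+z_1^3+z_2^3$. So $P_0=1$ and $\tau\in\Gamma$. We get $\gen{\sigma,\tau}$ (\N{59}) and $\gen{\sigma,\delta,\tau}$ (\N{62}).

\emph{Otherwise} $A=\gen{Z,\sigma\delta}$, after exchanging $y_1,y_2$ if necessary. The trace and determinant on $V$ single out $\sigma\delta$ in $A$, so it is central. Hence $P=P_0$ fixes $z$. It also fixes $y_2$, because $y_2^3$ occurs by Lemma~\ref{grad}. Thus $P$ is $1$ (\N{128}) or $\gen{e_1}$ (\N{131}).
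\end{proof}

\subsection{One reflection}

\begin{prop}\label{r1}
Type $(2)$ gives at most $28$ groups.
\end{prop}

\begin{proof}
Write $F=x^2y+g(y,z_1,\dots,z_4)$, with the span of the $z_j$ stable under $H$. The reflection $r\colon x\mapsto-x$ is central. Both $g$ and $g|_{y=0}$ are smooth. Comparing orbits of eigenvalues for the two, we see that an element of odd order multiplies $x$ and $y$ by the same cube root of unity. In particular $\nu$ does not occur.

\emph{Step 1: $K=Z$.} Then $H$ is abelian. Its $2$-part is generated by an element $h$ having $r$ as a power, so $h$ has one eigenvalue of maximal order. By Lemma~\ref{grad}, we may assume that its weights contain the chain $1,-2,4,\dots,0$. The other weights are even. The lemma allows only the following completions and $\frac1{16}(1,14,4,8,0,6)$.
\[
\begin{array}{l|cc@{\qquad}l|cc}
h&\gen h&\gen{h,\delta}&h&\gen h&\gen{h,\delta}\\\hline
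\frac12(1,0,0,0,0,0)&\N{133}&\N{139}&\frac18(1,6,4,0,2,0)&\N{146}&\N{154}\\
\frac14(1,2,0,0,0,0)&\N{137}&\N{147}&\frac1{16}(1,14,4,8,0,0)&\N{151}&\N{156}\\
\frac14(1,2,0,2,0,0)&\N{138}&\N{148}&\frac1{16}(1,14,4,8,0,12)&\N{152}&\\
\frac18(1,6,4,0,0,0)&\N{144}&\N{153}&\frac1{32}(1,30,4,24,16,0)&\N{155}&\\
\frac18(1,6,4,0,4,0)&\N{145}&&&&
\end{array}
\]
In the omitted case the last variable occurs only squared, giving a second reflection.

If $3\mid m$, then $H$ contains $\delta$ or $\gamma$, and $h$ satisfies Lemma~\ref{grad} on each of its eigenspaces. For $\delta$ this gives the six entries shown. For $\gamma=\frac13(0,0,0,1,1,2)$, the element $h$ is one of
\begin{gather*}
\tfrac12(1,0,0,0,0,0)\ (\N{141}),\qquad\tfrac12(0,0,0,1,0,0)\ (\N{142}),\\
\tfrac14(1,2,0,0,0,0)\ (\N{149}),\qquad\tfrac14(1,2,0,2,0,0)\ (\N{150}).
\end{gather*}

\emph{Step 2: the groups $K\ne Z$.} A symplectic involution $k$ fixes $x$ and $y$, since otherwise $kr$ is a second reflection. A symplectic element of order $4$ would therefore send $x$ to $\pm x$ and fix $y$. Lemma~\ref{grad} would give it the weights $1,3,2,0$ on $z$, and Lemma~\ref{forced}(1) would apply to $z_1,z_2$. So there is no such element.

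It follows that $K$ acts on $\gen{x,y}$ by a cubic character. By Theorem~\ref{symp}, $G_s$ is one of the groups below. In each case $H_2=K\times\gen r$ is determined, since $r$ is a reflection in the isotypic component of that character.
\[
C_2\ (\N{121}),\quad C_3\ (\N{108}),\quad C_2^2\ (\N{100}),\quad S_3\ (\N{85}),\quad D_{10}\ (\N{71}),\quad D_{12}\ (\N{60}).
\]

\emph{Step 3: the centralizer $C\le H$ of a symplectic involution $k$.} Let $k$ negate $u,v$. Then $F=x^2y+Q(u,v)+c$, where $c$ is a cubic in the three variables $L$ fixed by $\gen{r,k}$, and $Q$ is a quadratic form with values in $L$. By Lemma~\ref{forced}(1), $Q$ induces an isomorphism $\Sym^2\CC^2\to L$. So $y$ is the image of a product $e_1e_2$. If $e_1,e_2$ were proportional, $F$ would be singular at a point $(x,e_1,0)$. Taking $e_1,e_2$ as a basis, we get
\[
F=x^2y+uvy+u^2p+v^2p'+c(y,p,p').
\]
The group $C$ preserves the line of $y$, so it is monomial on $u,v$ and on $p,p'$. By \eqref{eck}, both $p^3$ and $p'^3$ occur. Three facts follow.
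\begin{enumerate}
\item[(a)] An element of odd order is $\frac13(-a-b,-a-b,a,b,a,b)$ on $(x,y,u,v,p,p')$. It is symplectic.
\item[(b)] A diagonal $2$-element lies in $\gen{k,\rho}$, where $\rho=\frac14(1,2,2,0,0,0)$.
\item[(c)] A non-diagonal $2$-element sends $y$ to $\pm y$. The minus sign gives the eigenvalues $\pm i,-1,i,-i,1,-1$, contrary to Lemma~\ref{grad}. So it fixes $y$ and has determinant $\pm1$.
\end{enumerate}

\emph{Step 4: $K\ne Z$ and $4\mid m$.} If $|K|$ is even, a Sylow $2$-subgroup of $H$ centralizes some $k$, and then $\rho\in H$. If $|K|$ is odd, $r$ has a square root in $H$. In both cases an element of $H$ negates $y$, so $y^3$ does not occur in $F$.

A non-scalar symplectic element of order $3$ or $5$ has $\gen{x,y}$ as an eigenspace, so it would force $y^3$ to occur. Thus $G_s$ is $C_2$ or $C_2^2$. A second symplectic involution $k'$ would be non-diagonal, and the $2$-part of $k'\rho$ would contradict (c). Hence $G_s=C_2$ and $H=C=\gen{Z,k,\rho}$ (\N{127}).

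\emph{Step 5: $K\ne Z$ and $m=6$.} Take a non-symplectic $3$-element $t$ fixing $x,y$ and normalizing a Sylow $2$-subgroup of $K$. If $G_s=C_3$, then $t$ commutes with $\sigma$, because their commutator is a scalar fixing $x$. Lemma~\ref{threeel}(2) gives $\gen{r,\sigma,\delta}$, with $x,y$ the first two variables (\N{113}).

If $|K|$ is even, $t$ centralizes no involution of $K$, by (a). So $G_s=C_2^2$, and $t$ permutes its three nontrivial eigenforms $u_1,u_2,u_3$ up to scalars. It multiplies the remaining variable $p$ by $\det t$. After rescaling and inversion, $t$ acts on $(u_1,u_2,u_3,p)$ as $\omega\cdot(123)$ (\N{104}).
\end{proof}

\section{Cases without reflections}\label{none}

In this section $R=1$. If $m=1$, then $H$ is one of the $27$ numbered groups in Theorem~\ref{symp}. Indeed, the $5$-dimensional representations of $L_2(11)$ have no invariant quadric, so that group forces a Fermat element.

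Whenever a symplectic involution negates $u,v$, Lemma~\ref{forced}(1) provides coordinates $(u,v,p,z,p',w)$ with
\begin{equation}\label{uv}
F=u^2p+uvz+v^2p'+f(p,z,p',w).
\end{equation}

\subsection{Even index}

Let $\iota=(14)(25)(36)$, an involution of trace $0$, and let $\theta=\frac18(1,7,6,0,2,4)$.

\begin{lem}\label{twoel}
\begin{enumerate}
\item A non-symplectic $2$-element generates a conjugate of $\gen\iota$ or $\gen\theta$. Hence $m\mid6$. A symplectic element of order $8$ generates a conjugate of $\gen{\frac18(1,3,6,4,2,0)}$.
\item An element of odd order commuting with $\iota\in H$ has the same eigenvalues on the two eigenspaces of $\iota$. In particular its multiplicities are even.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{grad}, an involution has at most three eigenvalues $-1$, and an element of order $4$ has at most two eigenvalues $\pm i$. Since $R=1$, a $2$-element of order at least $4$ has exactly two eigenvalues of maximal order. After passing to an odd power, \eqref{uv} gives it the weights $(1,b,-2,-1-b,-2b,*)$.

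For order $4$, Lemma~\ref{grad} leaves only the symplectic element with $b=3$ and $*=0$. So $b\equiv3\pmod4$ in general. For order $8$, we get $(b,*)=(3,0)$ or $(7,4)$. Order $16$ would require seven eigenvalues, of orders $16,16,8,8,4,2,1$.

(2) Let $n^\pm$ be the multiplicities on the two eigenspaces. Lemma~\ref{grad} gives $n^-(\eta)\le n^+(\eta^{-2})=n^+(\eta)$, and both sides sum to $3$.
\end{proof}

\begin{prop}\label{even}
If $m$ is even, then $H_2$ is one of $11$ groups.
\end{prop}

\begin{proof}
\emph{Suppose $\theta\in H$.} Its invariant monomials are
\[
u^2p,\quad v^2p',\quad p^2w,\quad p'^2w,\quad uvz,\quad pp'z,\quad w^2z,\quad z^3.
\]
The first four occur in $F$, as do $uvz$ and $z^3$. After rescaling, $\tau=(u\,v)(p\,p')$ lies in $K$. Then $\gen{\theta,\tau}\cong D_{16}$ meets $K$ in $D_8$. Let $P$ be a Sylow $2$-subgroup of $H$ containing it.

If $P\cap K\cong\mathrm{QD}_{16}$, let $\gen a$ be its cyclic subgroup of order $8$. It contains $\theta^2$, so $\theta$ conjugates $a$ to $a$ or $a^5$. These have different traces. Hence $a$ commutes with $\theta$ and is diagonal. It fixes $z^3$ and $uvz$, so it fixes $uv$. But Lemma~\ref{twoel}(1) says that it negates $uv$.

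Thus $P=\gen{\theta,\tau}$, and $\theta$ exchanges the two four-subgroups of $P\cap K$. This excludes $S_4$, $A_{4,3}$ and $S_5$, whose derived subgroups contain just one of them. For $A_6$, $A_7$ and $L_2(7)$, irreducibility embeds $H_2/Z$ in $\Aut(G_s)$. The group $S_7$ has no element of order $8$. The extension of $A_6$ with Sylow subgroup $D_{16}$ is $\PGL_2(9)$, and its elements of order $10$ contradict Lemma~\ref{twoel}(2).

There remain $\gen{\theta,\tau}$ itself (\N{76}) and $Z\times\PGL_2(7)$. The $6$-dimensional representation of $L_2(7)$ has two extensions to $\PGL_2(7)$, exchanged by $\sqrt2\mapsto-\sqrt2$ (\N{13}, \N{14}). Their images are not conjugate, since $\PGL_2(7)$ has no outer automorphism.

\emph{Suppose that $H$ contains no conjugate of $\theta$.} By Lemma~\ref{twoel}, all of $H_2\setminus K$ has trace $0$. So $H_2$ is determined up to conjugacy by the action on $K$ of one involution $\iota\notin K$. Choose $\iota$ normalizing a Sylow $2$-subgroup $P$ of $K$. All elements of $P\iota$ are involutions, so $\iota$ inverts $P$, and $P$ is abelian. Four more exclusions follow.
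\begin{itemize}
\item If $P=C_2^2$, then $\iota$ has trace $0$ on each eigenspace of $P$. But these have odd dimension.
\item For $D_{10}$ and $\mathrm{Hol}(5)$, some element of $P\iota$ centralizes $C_5$, contrary to Lemma~\ref{twoel}(2).
\item For $C_3^2:C_4$, let $E\le K$ be the extraspecial group of order $27$. As $\iota$ fixes $Z$, it acts on $E/Z$ through $\SL_2(3)$, hence by $\pm1$. It cannot invert $P=C_4$, which acts faithfully on $E/Z$.
\end{itemize}

In the remaining cases the action of $\iota$ is easy to find. For $1$, $C_2$ and $C_4$ it is inversion. For $C_3$, it centralizes $K$ or inverts a complement of $Z$. For $S_3$ it is inner, and so it is for $A_{3,3}$ by the argument with $E$; we may then take it trivial. For $F_{21}$, it inverts $C_7$ by Lemma~\ref{twoel}(2), so $H_2=Z\times(C_7:C_6)$. Thus $H_2$ is generated by $\iota=(14)(25)(36)$ and one of the following:
\begin{gather*}
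1\ (\N{134}),\qquad\tfrac12(1,0,0,1,0,0)\ (\N{122}),\qquad\tfrac14(1,2,0,3,2,0)\ (\N{80}),\\
\tfrac13(0,1,2,0,1,2)\ (\N{109}),\qquad\tfrac13(0,1,2,0,2,1)\ (\N{107}),\\
S_3\ (\N{84})\text{ or }G(3,3,3)\ (\N{53})\text{ acting diagonally on }\CC^3\oplus\CC^3,\\
\gen{\tfrac17(1,2,4,6,5,3),(123)(456)}\ (\N{40}).\qedhere
\end{gather*}
\end{proof}

\subsection{Index divisible by three}

\begin{prop}\label{odd}
If $3\mid m$, then $H_3$ is one of $20$ groups, or $H$ is the group \N{41} of the Klein cubic fourfold.
\end{prop}

\begin{proof}
\emph{Suppose $\delta\in H$.} Then $F=f+x_6^3$, and $\delta$ is central because $F$ does not split. So $K$ acts on $x_6$ by a character of order $3$. Lemma~\ref{grad} for $f$ shows that $K$ has no element of order $4$. Theorem~\ref{symp} leaves the following $G_s$, and $H_3=K\times\gen\delta$ is determined by the cubic character:
\begin{gather*}
1\ (\N{135}),\quad C_2\ (\N{123}),\quad C_3\ (\N{110}),\quad C_2^2\ (\N{101}),\quad S_3\ (\N{86}),\\
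D_{10}\ (\N{72}),\quad D_{12}\ (\N{61}),\quad A_4\ (\N{67}),\quad A_5\ (\N{30}),\quad L_2(11)\ (\N{7}).
\end{gather*}

\emph{Suppose that there is no Fermat element.} Every non-symplectic $3$-element $t$ is then $\gamma$ or $\nu$, up to $Z$, inversion and conjugacy. It centralizes no element of order $5$. Otherwise Lemma~\ref{grad} would make it scalar on the four nontrivial eigenlines of that element.

Suppose that $t$ centralizes a symplectic involution $k$. It acts on the smooth quaternary cubic $f$ in \eqref{uv}, so it is not $\nu$. Take $u,v,w$ to be eigenforms. The weights of $t$ are $(a,b,a,-a-b,b,*)$, and so we may assume
\begin{equation}\label{tk}
t=\tfrac13(1,2,1,0,2,1).
\end{equation}
Such a $t$ centralizes no square root of $k$, since that would act on the eigenplane $\gen{v,p'}$ by $(\pm i,-1)$, contrary to Lemma~\ref{grad}. Nor does it centralize a four-subgroup of $K$ containing $k$. Another element of that subgroup would negate exactly one of $u,v$, and hence $z$, whereas $z^3$ occurs by Lemma~\ref{grad}.

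Now use the Frattini argument. Since $\Aut(C_5)$ is a $2$-group, $5\nmid|K|$. Since $C_4$, $D_8$ and $\mathrm{QD}_{16}$ have no automorphism of order $3$, the Sylow $2$-subgroup of $K$ is $1$, $C_2$, $C_2^2$ or $Q_8$. For $D_{12}$ and $A_4$, some $t$ would centralize $C_2^2$. Nine groups $G_s$ remain.

For $G_s=1$, we get $\gen\gamma$ (\N{136}) and $\gen\nu$ (\N{140}).

For $C_2$, we get $\gen{k,t}$ with $t$ as in \eqref{tk} (\N{126}).

For $Q_8$, again \eqref{tk} holds, and $\gen{Q_8,t}$ acts on $U=\gen{u,v}$ as the binary tetrahedral group. Then $V=U\oplus\Sym^2U^*\oplus\psi$, with $\psi$ a nontrivial linear character. The normalizer in $\SL(U)$ exchanges the two choices of $\psi$ (\N{50}).

For $C_2^2$, the element $t$ permutes the three nontrivial eigenforms $u_i$ cyclically up to scalars. The monomial $u_1u_2u_3$ occurs, since $R=1$. So $t$ acts on them as $(123)$ after rescaling. It then has order $3$, and we may take it to be $\frac13(0,0,1)$ on the other variables (\N{102}).

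For $C_3$, if $t$ commutes with $\sigma$, we get the group of Lemma~\ref{threeel}(2) (\N{111}). Otherwise $t$ permutes the eigenplanes of $\sigma$, has trace $0$, and so has order $9$. Then $H_3$ is extraspecial of order $27$ and exponent $9$, and its central character determines $V$. We get $\gen{\nu,(123)(456)}$ (\N{112}).

For $S_3$, choose $t$ centralizing $S_3$. It acts on the two $2$-dimensional multiplicity spaces. By Lemma~\ref{threeel}(2), we may take it to be $\frac13(0,1)$ for the trivial representation and $\frac13(1,2)$ for the standard one (\N{87}).

For $A_{3,3}$, choose $t$ centralizing an involution $k$. Then $t$ has order $3$ and nonzero trace. It fixes a nonzero class in $E/Z$, where $E$ is again the extraspecial subgroup. Having nonzero trace, it commutes with a representative. We may take this representative to be $\frac13(0,1,2)\otimes1$, and $k=(23)\otimes1$. Since $t$ normalizes $K$, it is a tensor product $t_1\otimes t_2$, and the commutation relations let us take $t_1=\frac13(a,0,0)$. Lemma~\ref{threeel}(2) gives $t_2=\frac13(1,2)$ modulo $Z$. Up to inversion $a=1$ (\N{54}).

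For $M_9$, irreducibility embeds $N_{\GL(V)}(K)/\CC^\times K$ in $\operatorname{Out}(M_9)\cong S_3$. So $\CC^\times H_3$ is determined by $K$. Take $t\in H_3$ as in \eqref{tk}. If $ct$ lies in another such group, it is a $3$-element of nonzero trace, so it has order $3$ and $c\in\mu_3$. Thus $H_3$ is unique (\N{18}).

For $F_{21}$, write $F=\sum_{i\in\mathbb Z/6}x_i^2x_{i+1}+\alpha x_1x_3x_5+\beta x_2x_4x_6$ with $C_7$ diagonal. Choose $t$ centralizing $C_7$. It is diagonal, hence a power of $\frac19(1,7,4,1,7,4)$, and $\alpha=\beta=0$. Now $H$ contains $\frac1{63}(1,-2,4,-8,16,-32)$ and $(123456)$. These generate a group of order $378=6|K|$, which must be $H$ (\N{41}).
\end{proof}

\begin{prop}\label{six}
If $m=6$, then $H$ is \N{41}, $\gen{\nu,\iota}$ \textup{(\N{143})} or $\gen{\nu,(123)(456),\iota}$ \textup{(\N{114})}.
\end{prop}

\begin{proof}
Take an element with determinant of order $6$ normalizing a Sylow $2$-subgroup of $K$. By Proposition~\ref{odd}, $K$ contains no $D_8$. So the $2$-part of this element is conjugate to $\iota$, and the Sylow subgroup is cyclic by the proof of Proposition~\ref{even}. By Lemma~\ref{twoel}(2), the $3$-part $t$ has order $9$. It therefore centralizes no symplectic involution, and $|K|$ is odd.

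The groups $G_s=1$ and $F_{21}$ give \N{143} and \N{41}. For $C_3$, the group $H_3$ is \N{112}. The involution fixes $t$ and the nontrivial scalar $[t,\sigma]$, so it cannot invert $\sigma$ modulo $Z$. Hence it is central, which gives \N{114}.
\end{proof}

\section{Automorphism groups of smooth cubic fourfolds}\label{sfour}

We have shown that every $\Aut(F)$ is conjugate to one of
\[
(16+26)+(6+19+28)+(27+11+20+3)=156
\]
listed groups. Their invariants $|G_s|$, $m$ and $d$ are in Table~\ref{tab}.

\subsection{Descent along maximal subgroups}

The following inclusions hold up to conjugacy, as one sees from the generators or the characters. Each symbol $>$ denotes a maximal subgroup, and $d$ increases strictly at each step.
\begin{center}\small
\begin{tabular}{lll}
$3>11,16,27$&$16>31,47$&$47>68$\\
$19>34,35,37$&$35>55,63$&$32>69$\\
$38>57>91>117$&$92>118$&$96>93>89>88>115$\\
$93>129$&$95>130$&$131>128,149,150$\\
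$26>46>66>98$&$46>74$&$44>49>78$\\
$44>75>79>120$&$75>99$&$51>81>124$\\
$51>82$&$62>59$&$62>103>125$\\
$156>151>144>137>133$&$156>153>147>139$&$152>145$\\
$154>146>138$&$154>148$&$113>141,142$\\
$60>85,100$&$85>108,121$&$104>102$\\
$13>40,76,84$&$76>80>122>134$&$84>107,109$\\
$7>30,61$&$30>67,72,86$&$67>101$\\
$86>110,123$&$123>135$&$18>50,54$\\
$54>87>111,126$&$126>136$&$41>114>112,143$\\
$112>140$&&
\end{tabular}
\end{center}
The index is prime except for some subgroups of \N{3}, \N{7}, \N{13}, \N{18} and \N{30}. These come from the familiar maximal subgroups of $S_7$, $L_2(11)$, $\PGL_2(7)$, $C_3^2:\SL_2(3)$ and $A_5$.

By Proposition~\ref{split} and Lemma~\ref{sat}(3), the next result proves saturation for every listed group with $m>1$.

\subsection{Smoothness and saturation}

\begin{prop}\label{tops}
The following groups are saturated:
\begin{gather*}
\N{3},\N{7},\N{13},\N{14},\N{18},\N{19},\N{26},\N{32},\N{38},\N{41},\N{44},\N{51},\N{53},\N{60},\\
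\N{62},\N{71},\N{92},\N{95},\N{104},\N{105},\N{113},\N{127},\N{131},\N{152},\N{154},\N{155},\N{156}.
\end{gather*}
\end{prop}

\begin{proof}
By \cite[\S6.1, (13), (15), and Table~1]{YYZ}, there is a smooth cubic fourfold with $G=\PGL_2(7)$, and one with $G=M_9:C_3$ and $G_s=M_9$. By completeness of the list, the first gives \N{13} or \N{14}, and a Galois conjugate gives the other. The second gives \N{18}.

\emph{Smooth invariants.} Let $T_n=x_1^2x_2+\dots+x_{n-1}^2x_n+x_n^3$, which is smooth by \eqref{eck}. The cubic $c_n$ is smooth for odd $n$. Put
\begin{align*}
S&=p^3+3p(u_1^2+u_2^2+u_3^2)+6u_1u_2u_3,\\
Y&=y_1^2w+y_2^2w+y_1y_2p+w^2p+p^3.
\end{align*}
The form $4S$ is the Fermat cubic in the four forms $p\pm u_1\pm u_2\pm u_3$ with an even number of minus signs. The substitution $y_1,y_2=a\pm b$ turns $Y$ into $a^2(2w+p)+b^2(2w-p)+w^2p+p^3$, which is smooth by \eqref{eck}.

Write $\oplus$ for a sum in independent variables. The groups \N{7} and \N{41} fix the Klein threefold plus a cube and the Klein fourfold. The following invariant cubics are smooth, using \eqref{eck} for the last three.
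\[
\begin{array}{r|l@{\qquad}r|l}
\N{3}&c_7&\N{71}&T_2\oplus c_5\\
\N{19}&c_3\oplus c_3\oplus T_2&\N{104}&T_2\oplus S\\
\N{32}&c_5\oplus T_1^{\oplus2}&\N{113}&T_2\oplus T_1^{\oplus4}\\
\N{38}&c_3\oplus c_3\oplus T_1^{\oplus2}&\N{131}&T_3\oplus T_2\oplus T_1\\
\N{92}&c_3\oplus T_2\oplus T_1^{\oplus2}&\N{155}&T_6\\
\N{95}&c_3\oplus T_3\oplus T_1&\N{156}&T_5\oplus T_1\\
\N{26},\N{60},\N{105}&T_2^{\oplus3}&\N{44}&x_1^2y_1+x_2^2y_2+Y\\
\N{51}&T_3\oplus T_3&\N{152}&x_0^2x_1+x_1^2y_1+Y\\
\N{53}&T_1^{\oplus6}&\N{154}&(x_1^2y_1+Y)\oplus T_1\\
\N{62}&T_2^{\oplus2}\oplus T_1^{\oplus2}&&
\end{array}
\]
The group \N{127} fixes $x^2y+g$ for every $g(y,u,v,p,p')$ invariant under even sign changes of $y,u,v$. One such $g$ is $S\oplus T_1$, and another has $g|_{y=0}=T_2\oplus T_2$. So a general $g$ satisfies \eqref{eck}.

\emph{Saturation.} If one of these groups $H$ were not saturated, Lemma~\ref{sat}(2) would place it in a larger listed group $H^*$ with the same $d$. The numbers $|G_s|$ and $m$ for $H$ would divide those for $H^*$. Table~\ref{tab} leaves only the following possibilities.
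\[
\begin{array}{c|l@{\qquad}c|l}
H&H^*&H&H^*\\\hline
\N{19},\N{26}&11,28&\N{71}&31\\
\N{38}&28&\N{92}&56,57,64,69\\
\N{53}&21,27,34,35,37,56,57&\N{104},\N{105}&64,69\\
\N{60}&27,31,34,35,37,46,64,69&\N{113}&56,57,64,69,92\\
\N{62}&28,32,36,38&\N{131}&94,95
\end{array}
\]
The split groups \N{28}, \N{36}, \N{56}, \N{64} are products of a central $3$-group with reflection groups of types $(4,3)$, $(3,3,2)$, $(3,3)$, $(3,2,2)$. We now exclude each possibility.

The groups \N{26} and \N{53} have non-abelian Sylow $3$-subgroups. Among their candidates only $\N{21}=G(3,3,3)^2$ does, and it has no involution of trace $0$.

The group \N{19} would have index $5$ in $\N{11}=Z\times S_6$, which is impossible. Both \N{19} and \N{38} exchange two commuting reflection subgroups $S_3$. In \N{28} these would lie in blocks of different sizes.

For \N{71}, the group $G$ has an element of order $10$, and $S_5$ has none. For \N{104} and \N{105}, the group $G\cong A_4\times C_2$ embeds in neither $S_3\times C_3\times C_2^2$ nor $S_4\times C_3$.

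The groups \N{60} and \N{62} contain a conjugate of $\sigma$ centralized by a four-group, and \N{113} contains one centralized by a reflection. In \N{46}, the centralizer of such an element has order $18$. In the other candidates, such an element is a scalar times a product of $3$-cycles in two different blocks. Its centralizer has order not divisible by $4$, and contains a reflection only in \N{35} and \N{36}. This excludes all three groups.

Finally, in \N{92} a conjugate of $\gamma$ centralizes a reflection subgroup $S_3\times S_2$. In \N{131}, one centralizes a subgroup of order $8$. In their respective candidates, a $3$-element with this property is central. It then has an eigenvalue of multiplicity at least $4$, unlike $\gamma$.
\end{proof}

\subsection{Proof of the classification theorem}

\begin{proof}[Proof of Theorem~\ref{four}]
The list is complete, and its members with $m>1$ are saturated. Let $H=K$ be a member with $m=1$. By Theorem~\ref{symp}, the group $H^*$ has symplectic part $K$. It does not come from \S\ref{nonab}, whose groups all contain a conjugate of $\frac13(1,2,0,0,0,0)$.

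If $H^*\ne H$, equality of $|G_s|$ and $d$ leaves the pairs $(H,H^*)=(\N{77},\N{99})$, $(\N{48},\N{75})$ and $(\N{17},\N{26})$. In each, the symplectic part of $H^*$ contains a four-group and $H$ does not. So $H$ is saturated.

It remains to see that no two listed groups are conjugate. The group $H$ determines its invariants in Table~\ref{tab}, whether $F$ splits, and the type of $F$. Where these agree, we distinguish the groups as follows.
\begin{itemize}
\item The pairs \N{5}/\N{6}, \N{34}/\N{37}, \N{58}/\N{65} and \N{61}/\N{67} have non-conjugate symplectic parts.
\item In \N{81}/\N{82} and \N{107}/\N{109}, exactly one group is abelian.
\item The pair \N{13}/\N{14} was distinguished in Proposition~\ref{even}.
\item The groups in Step~1 of Proposition~\ref{r1} are distinguished by the multiplicities of $1$ and $-1$ in $h$.\qedhere
\end{itemize}
\end{proof}

\section{Automorphism groups of smooth cubic threefolds}\label{sthree}

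\begin{proof}[Proof of Theorem~\ref{three}]
A cubic $f$ in five variables is smooth exactly when $f+x_6^3$ is. The smooth cubics of the latter form are those with a Fermat element. By \eqref{fermat}, for some $r\geq0$,
\[
\Aut(f)=G(3,1,r)\times\Aut(F_0),\qquad\Aut(f+x_6^3)=G(3,1,r+1)\times\Aut(F_0).
\]
Either group determines $r$, by counting Fermat elements, and $\Aut(F_0)$, by restriction to their common fixed space. So the two conjugacy classes determine each other, and the two families have the dimension of the family of $F_0$.

Lemma~\ref{sat}(1) holds in five variables with the same proof. Hence saturated threefold families correspond bijectively to the listed groups with a Fermat element. These are:
\[
\begin{array}{l|l}
\text{Proposition~\ref{split}}&1,8,23,24,28,36,56,64,90,94,96,116\\
\text{Proposition~\ref{big}}&32,38,57,69,91,95,117\\
\text{Proposition~\ref{r2}}&62,103,125,130\\
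\text{Proposition~\ref{r1}}&113,139,147,148,153,154,156\\
\text{Proposition~\ref{odd}}&7,30,61,67,72,86,101,110,123,135.
\end{array}
\]
There are $12+7+4+7+10=40$ of them.
\end{proof}

\section{Classification results}

In Table~\ref{tab}, the entry $n_k$ means that group number $n$ has $|G_s|=k$, so that $|G|=km$. A number in square brackets is the dimension $d$ of the entries following it.

For $m=1$ the dimensions are those of \cite{LZ,Ko}. The others come from the definition of $d$: count the invariant cubics and subtract the sum of the squared multiplicities in $V$. For example, \N{92} has the seven invariants $c_3$, $q_3l$, $x^2y$, $y^3$, $z^3$, $l^3$, $yzl$ and five distinct constituents, so $d=2$. The values agree with \cite[Table~1]{FWZ}.

{\small
\renewcommand{\arraystretch}{1.25}
\begin{longtable}{|c|>{\raggedright\arraybackslash}p{0.85\textwidth}|}
\caption{Invariants of the $156$ groups.}\label{tab}\\
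\hline
$m$&Dimensions and groups\\\hline
1&[20]~$132_1$; [12]~$119_2$; [8]~$106_3$, $97_4$; [6]~$77_4$, $83_6$; [5]~$73_8$;\newline
[4]~$70_{10}$, $58_{12}$, $65_{12}$, $52_{18}$; [3]~$48_8$, $45_{24}$;\newline
[2]~$43_{16}$, $42_{20}$, $39_{21}$, $33_{36}$, $29_{60}$, $25_{72}$;\newline
[1]~$20_{48}$, $17_{72}$, $15_{120}$, $12_{168}$, $10_{360}$; [0]~$5_{720}$, $6_{720}$, $2_{2520}$\\\hline
2&[14]~$133_1$; [10]~$134_1$, $120_2$; [8]~$121_2$, $115_3$; [7]~$98_4$;\newline
[6]~$122_2$, $99_4$, $88_6$; [5]~$78_4$, $100_4$;\newline
[4]~$107_3$, $108_3$, $109_3$, $79_4$, $74_8$, $63_{12}$, $68_{12}$, $55_{18}$;\newline
[3]~$80_4$, $84_6$, $85_6$, $75_8$, $66_{12}$, $47_{24}$;\newline
[2]~$49_8$, $76_8$, $71_{10}$, $59_{12}$, $60_{12}$, $53_{18}$, $46_{24}$, $34_{36}$, $35_{36}$, $37_{36}$, $31_{60}$, $27_{72}$, $21_{486}$;\newline
[1]~$44_{16}$, $40_{21}$, $19_{72}$, $26_{72}$, $16_{120}$, $11_{360}$, $9_{972}$; [0]~$13_{168}$, $14_{168}$, $3_{2520}$\\\hline
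3&[10]~$135_1$; [7]~$136_1$; [6]~$140_1$, $123_2$; [4]~$126_2$, $110_3$, $101_4$;\newline
[3]~$111_3$, $102_4$, $86_6$; [2]~$112_3$, $87_6$, $72_{10}$, $61_{12}$, $67_{12}$;\newline
[1]~$50_8$, $54_{18}$, $30_{60}$; [0]~$18_{72}$, $7_{660}$\\\hline
4&[7]~$137_1$, $138_1$; [5]~$124_2$; [4]~$127_2$; [3]~$89_6$; [2]~$81_4$, $82_4$;\newline
[1]~$51_8$, $22_{486}$; [0]~$4_{1944}$\\\hline
6&[7]~$139_1$; [5]~$141_1$, $125_2$; [4]~$142_1$, $116_3$, $117_3$;\newline
[3]~$143_1$, $128_2$, $118_3$, $103_4$, $90_6$, $91_6$;\newline
[2]~$113_3$, $104_4$, $105_4$, $92_6$, $64_{12}$, $69_{12}$, $56_{18}$, $57_{18}$;\newline
[1]~$114_3$, $62_{12}$, $36_{36}$, $38_{36}$, $32_{60}$, $28_{72}$, $23_{486}$; [0]~$41_{21}$, $8_{360}$, $1_{29160}$\\\hline
8&[3]~$144_1$, $145_1$, $146_1$; [2]~$129_2$; [1]~$93_6$\\\hline
12&[3]~$147_1$, $148_1$; [2]~$149_1$, $150_1$, $130_2$; [1]~$131_2$, $94_6$, $95_6$; [0]~$24_{486}$\\\hline
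16&[1]~$151_1$, $152_1$\\\hline
24&[1]~$153_1$, $154_1$; [0]~$96_6$\\\hline
32&[0]~$155_1$\\\hline
48&[0]~$156_1$\\\hline
\end{longtable}}

\begin{thebibliography}{FWZ26b}

\bibitem[DD19]{DD} I. Dolgachev and A. Duncan, \emph{Automorphisms of cubic surfaces in positive characteristic}, Izv. Math. \textbf{83} (2019); arXiv:1712.01167.

\bibitem[Dol12]{Do} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[Fu26]{Fu} J. Fu, \emph{Remarks on lattice actions corresponding to automorphism groups of smooth cubic fourfolds}, arXiv:2610.19161.

\bibitem[FWZ26a]{FWZ0} J. Fu, S. Wang and Z. Zheng, \emph{Non-symplectic indices of automorphism groups of smooth cubic fourfolds}, arXiv:2606.11754.

\bibitem[FWZ26b]{FWZ} J. Fu, S. Wang and Z. Zheng, \emph{Classification of automorphism groups of smooth cubic threefolds and fourfolds}, arXiv:2609.20403.

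\bibitem[FZ26]{FZ} J. Fu and Z. Zheng, \emph{Automorphism groups of smooth cubic fourfolds through lattice theory}, arXiv:2609.06683.

\bibitem[GL11]{GL} V. Gonz\'alez-Aguilera and A. Liendo, \emph{Automorphisms of prime order of smooth cubic $n$-folds}, Arch. Math. \textbf{97} (2011), 25--37.

\bibitem[Har75]{Ha} D. K. Harrison, \emph{A Grothendieck ring of higher degree forms}, J. Algebra \textbf{35} (1975), 123--138.

\bibitem[IF00]{IF} A. R. Iano-Fletcher, \emph{Working with weighted complete intersections}, in Explicit birational geometry of 3-folds, Cambridge University Press, 2000, 101--173.

\bibitem[Koi25]{Ko} K. Koike, \emph{Cubic fourfolds with symplectic automorphisms}, J. Algebra \textbf{680} (2025), 12--57.

\bibitem[Koi26]{Ko2} K. Koike, \emph{Corrigendum to ``Cubic fourfolds with symplectic automorphisms''}, J. Algebra \textbf{705} (2026), 358--362.

\bibitem[Lun73]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

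\bibitem[LZ22]{LZ} R. Laza and Z. Zheng, \emph{Automorphisms and periods of cubic fourfolds}, Math. Z. \textbf{300} (2022), 1455--1507.

\bibitem[MM64]{MM} H. Matsumura and P. Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1963/64), 347--361.

\bibitem[PZ21]{PZ} T. Peng and Z. Zheng, \emph{Abelian automorphism groups of quartic surfaces and cubic fourfolds}, arXiv:2106.14214.

\bibitem[Rou09]{Ro} X. Roulleau, \emph{Elliptic curve configurations on Fano surfaces}, Manuscripta Math. \textbf{129} (2009); arXiv:0804.1861.

\bibitem[ST54]{ST} G. C. Shephard and J. A. Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem[WY20]{WY} L. Wei and X. Yu, \emph{Automorphism groups of smooth cubic threefolds}, J. Math. Soc. Japan \textbf{72} (2020), 1327--1343.

\bibitem[YYZ24]{YYZ} S. Yang, X. Yu and Z. Zhu, \emph{Automorphism groups of cubic fivefolds and fourfolds}, J. Lond. Math. Soc. (2) \textbf{110} (2024), e12997.

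\end{thebibliography}

\end{document}
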